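\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the sharp bound for visible parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the visible parts of a compact set in $\R^d$ have Hausdorff dimension at most $d-1/2$ in almost every direction, and that this bound is attained. The theorem is due to Orponen and Rutar for $d=2$, and He, Jian and Liang deduced the upper bound for $d\geq3$ from the planar one. Our argument treats all $d\geq2$ at once. It uses Frostman's lemma and Plancherel's theorem, and no incidence or slicing theorem. The sharp example is given by an explicit formula.
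\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be compact and let $e\in S^{d-1}$. A point of $K$ is visible in direction $e$ if the ray leaving it in that direction never meets $K$ again. These points form the \emph{visible part}
\[
\Vis_e(K)=\{x\in K: x+te\notin K\text{ for all }t>0\}.
\]
The visibility problem asks how large $\dimH\Vis_e(K)$ can be for typical $e$.

In the plane, the first results concerned special sets. J\"arvenp\"a\"a, J\"arvenp\"a\"a, MacManus and O'Neil \cite{JJMO} treated quasicircles and certain self-similar sets, and O'Neil \cite{ONeil} studied continua. The general planar problem was solved by Orponen and Rutar \cite{OR}. They deduced the almost sure bound $3/2$ from a lower bound for incidences between points and rays, which extends a theorem of Cohen, Pohoata and Zakharov \cite{CPZ}. An iterative construction shows that $3/2$ is attained \cite{Orponen2026,OR}.

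In $\R^d$, Orponen \cite{Orponen2023} proved the bound $d-1/(50d)$, and D\k{a}browski \cite{Dabrowski} reached $d-1/6$. He, Jian and Liang \cite{HJL} then obtained the optimal bound by combining the planar theorem with a slicing theorem of Mattila. The aim of this paper is to prove their main theorem directly, including the planar case and the sharpness.

\begin{theorem}[\cite{OR,HJL}]\label{thm:main}
Let $d\geq2$. If $K\subset\R^d$ is compact, then
\[
\dimH\Vis_e(K)\leq\min\{\dimH K,\,d-\tfrac12\}
\quad\text{for $\HH^{d-1}$-almost every $e\in S^{d-1}$.}
\]
Moreover, there is a compact $K\subset\R^d$ such that $\dimH\Vis_e(K)=d-\frac12$ for a set of directions of positive measure.
\end{theorem}

Sharpness comes from the following explicit set. Write $\|t\|$ for the distance from $t\in\R$ to $\Z$. Put $c=1/16$ and $S=[1,1+c]\times[0,c]$, and for a positive integer $N$ let
\begin{equation}\label{eq:A}
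A_N=\bigl\{(x,y)\in S:\ \|N/x\|\leq c/N,\ \ \|N^2y/x\|\leq c\bigr\}.
\end{equation}

\begin{theorem}\label{thm:example}
Let $N_1=2^{14}$ and $N_{n+1}=2^{N_n^2}$, and let $(t_n)_{n\geq1}$ be a dense sequence in $[1,1+c]$. Then the compact set
\[
F=\bigcap_{n\geq1}\bigl(A_{N_n}\cup\{(x,y)\in S:x\leq t_n\}\bigr)
\]
satisfies $\dimH\Vis_v(F)\geq3/2$ for every $v\in S^1$ with $|v_2|\leq v_1$.
\end{theorem}

The upper bound comes from an estimate at a single scale. Let $\HH^s_\infty(A)$ denote the dyadic Hausdorff content of $A$, that is, the infimum of $\sum_i\ell(Q_i)^s$ over all covers of $A$ by half-open dyadic cubes $Q_i$, where $\ell(Q)$ is the side length. It is countably subadditive and comparable to the usual content. Given $K$ and $s$, call a dyadic cube $Q$ \emph{heavy} if
\[
\HH^s_\infty(K\cap Q)>\tfrac12\ell(Q)^s,
\]
and let $E_\delta$ be the set of points of $K$ that lie in a heavy cube of side $\delta$.

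\begin{proposition}\label{prop:key}
Let $d-\frac12<s<d$. There are $C,\kappa>0$, depending only on $d$ and $s$, with the following property. If $K\subset\R^d$ is compact, $\diam K\leq1$, and $\delta\leq1$ is dyadic, then there is a Borel function $G_\delta:S^{d-1}\to[0,\infty]$ such that
\[
\HH^s_\infty\bigl(\Vis_e(K)\cap E_\delta\bigr)\leq G_\delta(e)\quad\text{for all }e,
\qquad\text{and}\qquad
\int_{S^{d-1}}G_\delta\,d\HH^{d-1}\leq C\delta^\kappa.
\]
\end{proposition}

To prove this, we put a Frostman measure of mass $\delta^d$ in every heavy cube, smooth the sum at scale $\delta$, and let $u(x)$ be its integral along the ray from $x$. Thus $u(x)$ controls the number of heavy cubes in front of $x$, and in any thin tube the points of $E_\delta$ with $u\leq H$ occupy length $O(H)$. If $x$ is visible, its ray misses the unsmoothed measure, so the high frequencies must cancel $u(x)$. By Plancherel's theorem, they rarely contribute much more than $\delta^{1/2}$.

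The closest arguments are those of Orponen \cite{Orponen2023} and D\k{a}browski \cite{Dabrowski}. From them come the ideas of discarding cubes of small content, of using a Frostman measure that charges all remaining cubes, and of controlling by Fourier analysis the lines that pass many such cubes but miss $K$. We reach the sharp exponent by choosing a new measure at each scale and by estimating all segments of a line simultaneously (Lemma~\ref{lem:max}). That lemma plays the role of the high-low inequality for rays in \cite{OR}.

The idea behind Theorem~\ref{thm:example}, a $3/2$-dimensional set built from a grid and avoided by a $1/2$-dimensional family of lines of each slope, is the ``basic building block'' of \cite{Orponen2026,OR}. Our simplifications are the formula \eqref{eq:A} and the dense sequence $(t_n)$, which replaces the nested iterations of those papers by one intersection, in the spirit of Falconer's sets with large intersections \cite{Falconer}. The passage from the planar example to $\R^d$ is an observation of Keleti recorded in \cite[Section~1.2]{OR}.

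Section~\ref{sec:key} proves Proposition~\ref{prop:key}, and Section~\ref{sec:thms} proves the two theorems.

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Since $s>d-\frac12$, we may fix $a$ with $2(d-s)<a<1$. Put
\[
\kappa=\frac a2-(d-s)>0.
\]
In this section, constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $d$, $s$ and $a$, and $r$ is always a dyadic number except in Lemma~\ref{lem:frostman}. We use the convention $\widehat g(\xi)=\int g(x)\exp(-2\pi i x\cdot\xi)\,dx$.

Given $e\in S^{d-1}$, partition $e^\perp$ into a grid of cubes $D$ of side $r$, and let $\TT_r=\TT_r(e)$ be the family of tubes $T=D+\R e$. For such a tube and a Schwartz function $g$, set
\[
M_Tg=\sup\Bigl\{\Bigl|\int_I g(y+te)\,dt\Bigr|:\ y\in D,\ I\subset\R\text{ an interval of length at most }2\Bigr\}.
\]
We need two lemmas. The first is Frostman's.

\begin{lemma}[{\cite[Theorem~8.8]{Mattila}}]\label{lem:frostman}
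Every compact set $A\subset\R^d$ carries a Borel measure $\mu$ such that $\mu(A)\gtrsim\HH^s_\infty(A)$ and $\mu(B(x,r))\leq r^s$ for all $x\in\R^d$ and $r>0$.
\end{lemma}

The second is a variant of the standard $L^2$ computation behind the smoothing of X-ray transforms and velocity averages; compare \cite{GLPS}.

\begin{lemma}\label{lem:max}
If $g$ is a Schwartz function and $\widehat g$ is supported in $B(0,2/r)$, then for every $e\in S^{d-1}$,
\[
\sum_{T\in\TT_r}(M_Tg)^2\lesssim r^{1-d}\int_{\R^d}|\widehat g(\xi)|^2\,|\xi\cdot e|^{-a}\,d\xi.
\]
\end{lemma}

\begin{proof}
For $y\in e^\perp$ and $\tau\in\R$, let $h_\tau(y)=\int g(y+te)\exp(-2\pi it\tau)\,dt$. If $|I|\leq2$, then $|\widehat{\mathbf 1_I}(\tau)|\lesssim(1+|\tau|)^{-1}$, and hence $\int|\widehat{\mathbf 1_I}(\tau)|^2|\tau|^a\,d\tau\lesssim1$ because $a<1$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:line}
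\Bigl|\int_Ig(y+te)\,dt\Bigr|^2\lesssim\int_\R|h_\tau(y)|^2\,|\tau|^{-a}\,d\tau.
\end{equation}
The Fourier transform of $h_\tau$ on $e^\perp$ is $\eta\mapsto\widehat g(\eta+\tau e)$, which vanishes for $|\eta|>2/r$. Sobolev's inequality on each cube $D$, followed by Plancherel's theorem, therefore gives
\[
\sum_D\sup_D|h_\tau|^2
\lesssim r^{1-d}\sum_{|\gamma|\leq d}r^{2|\gamma|}\int_{e^\perp}|\partial^\gamma h_\tau|^2
\lesssim r^{1-d}\int_{e^\perp}|\widehat g(\eta+\tau e)|^2\,d\eta.
\]
Multiply by $|\tau|^{-a}$, integrate in $\tau$, and use \eqref{eq:line}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{Step 1: the measure.}
For each heavy cube $Q$ of side $\delta$, apply Lemma~\ref{lem:frostman} to $K\cap\overline Q$ and normalize the resulting measure to have mass $\delta^d$. Let $\nu$ be the sum of these $O(\delta^{-d})$ measures. Then $\nu$ is supported on $K$, it satisfies $\nu(\overline Q)\geq\delta^d$ for each of these cubes, and
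\[
\nu(\R^d)\lesssim1,\qquad \nu(B(x,r))\lesssim\delta^{d-s}r^s\quad(x\in\R^d,\ r\leq\delta).
\]
Let $r\leq\delta$. The function $\chi=r^{-d}\mathbf 1_{B(0,r/20)}$ has $\widehat\chi\gtrsim1$ on $B(0,2/r)$, so
\begin{equation}\label{eq:nuhat}
\int_{|\xi|\leq2/r}|\widehat\nu(\xi)|^2\,d\xi
\lesssim\|\nu*\chi\|_{L^2}^2
\leq\|\nu*\chi\|_{L^1}\|\nu*\chi\|_{L^\infty}
\lesssim(\delta/r)^{d-s}.
\end{equation}

Fix a Schwartz function $\phi\geq0$ such that $\widehat\phi$ is supported in $B(0,1)$ and $\phi(x)\geq1$ for $|x|\leq2\sqrt d$. (Take a multiple of $|\psi|^2$, where $\widehat\psi\geq0$ is a smooth bump supported close to the origin.) Write $\phi_r(x)=r^{-d}\phi(x/r)$, and define
\[
f_r=\nu*\phi_r,\qquad g_r=f_r-f_{r/2},\qquad
J_r(e)=\int_{\R^d}|\widehat{g_r}(\xi)|^2\,|\xi\cdot e|^{-a}\,d\xi.
\]
The function $\widehat{g_r}$ is supported in $B(0,2/r)$, and $|\widehat{g_r}(\xi)|\lesssim r|\xi||\widehat\nu(\xi)|$ because $\widehat\phi$ is Lipschitz. Since $a<1$, we also have
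\begin{equation}\label{eq:sphere}
\int_{S^{d-1}}|\xi\cdot e|^{-a}\,d\HH^{d-1}(e)\lesssim|\xi|^{-a}.
\end{equation}
Together with \eqref{eq:nuhat}, these facts give
\begin{equation}\label{eq:J}
\int_{S^{d-1}}J_r\,d\HH^{d-1}
\lesssim\int_{|\xi|\leq2/r}r^2|\xi|^{2-a}|\widehat\nu(\xi)|^2\,d\xi
\lesssim r^a(\delta/r)^{d-s}=r^{2\kappa}(\delta r)^{d-s}.
\end{equation}

\emph{Step 2: few points have little mass in front of them.}
Fix $e$ and let
\[
u(x)=\int_\delta^2f_\delta(x+te)\,dt.
\]
We claim that
\begin{equation}\label{eq:cover}
\HH^s_\infty\bigl(\{x\in E_\delta\cap T:u(x)\leq H\}\bigr)\lesssim Hr^{s-1}
\qquad(r\leq\delta\leq H,\ T\in\TT_r).
\end{equation}
Suppose that this set is nonempty. Choose in it a maximal family $x_0,\dots,x_n$ whose heights $x_i\cdot e$ are $\delta$-separated, listed by increasing height. For $i\geq1$, put $b_i=(x_i-x_0)\cdot e\in[\delta,1]$. The intervals $[b_i,b_i+\delta)$ are disjoint and lie in $[\delta,2]$. For $t$ in the $i$th interval we have $|x_0+te-x_i|\leq\sqrt d\,\delta$. The closure of the heavy $\delta$-cube containing $x_i$ then lies within distance $2\sqrt d\,\delta$ of $x_0+te$, and so $f_\delta(x_0+te)\geq1$. Hence
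\[
n\delta\leq u(x_0)\leq H.
\]
By maximality, the set in \eqref{eq:cover} is covered by $n+1\leq2H/\delta$ pieces of $T$ of length $2\delta$. Each piece meets $O(\delta/r)$ dyadic cubes of side $r$, and \eqref{eq:cover} follows.

\emph{Step 3: visible points.}
Let $x\in\Vis_e(K)$. The compact segment $x+[\delta,2]e$ is disjoint from $K$, so it has positive distance from the support of $\nu$. Thus $f_r\to0$ uniformly on it as $r\to0$. Telescoping, we obtain
\[
u(x)=\sum_{r\leq\delta}\int_\delta^2g_r(x+te)\,dt\leq\sum_{r\leq\delta}M_{T_r(x)}g_r,
\]
where $T_r(x)$ is the tube of $\TT_r$ containing $x$. Put $C_0=\sum_{r\leq\delta}(r/\delta)^{\kappa/2}\lesssim1$ and
\[
H_T=C_0(\delta/r)^{\kappa/2}M_Tg_r\qquad(T\in\TT_r).
\]
The last sum is a weighted average of the numbers $H_{T_r(x)}$, so $u(x)\leq H_{T_r(x)}$ for some $r\leq\delta$. Setting $\lambda=\delta^{a/2}\geq\delta$, we conclude that
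\[
\Vis_e(K)\cap E_\delta\subset\{x\in E_\delta:u(x)\leq\lambda\}\ \cup\
\bigcup_{r\leq\delta}\ \bigcup_{\substack{T\in\TT_r\\H_T>\lambda}}\{x\in E_\delta\cap T:u(x)\leq H_T\}.
\]
Apply \eqref{eq:cover} to every set on the right, after splitting the first among the $O(\delta^{1-d})$ tubes of $\TT_\delta$ that meet $K$. Since $H_T\leq H_T^2/\lambda$ when $H_T>\lambda$, we get
\begin{align*}
\HH^s_\infty\bigl(\Vis_e(K)\cap E_\delta\bigr)
&\lesssim\lambda\delta^{s-d}+\lambda^{-1}\sum_{r\leq\delta}r^{s-1}\sum_{T\in\TT_r}H_T^2\\
&\lesssim\delta^\kappa+\sum_{r\leq\delta}r^{-\kappa}(\delta r)^{s-d}J_r(e).
\end{align*}
The second line uses Lemma~\ref{lem:max} and $\lambda=\delta^{\kappa+d-s}$. Let $G_\delta(e)$ be this last expression, multiplied by the implicit constant. It is a Borel function of $e$, and by \eqref{eq:J} its integral is $\lesssim\delta^\kappa+\sum_{r\leq\delta}r^\kappa\lesssim\delta^\kappa$.
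\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:example}}\label{sec:thms}

We first find many lines of any given slope that avoid $A_N$. Fix $\sigma\in[-1,1]$. For an integer $N\geq2^{14}$, choose $\theta\in[0,1)$ such that $N^2\sigma+\theta\in\Z+\frac12$, and let
\[
L_N=\bigl\{(x,y)\in S:\ \|N(y-\sigma x)-\theta/N\|\leq c/N\bigr\}.
\]
This is the intersection of $S$ with a union of lines of slope $\sigma$. All squares below are closed and have sides parallel to the axes.

\begin{lemma}\label{lem:block}
The sets $A_N$ and $L_N$ are disjoint. If $R\subset S$ is a square of side $8/N$, then each of $R\cap A_N$ and $R\cap L_N$ contains $N$ squares of side $cN^{-2}$ whose centres are collinear and $N^{-2}$-separated.
\end{lemma}

\begin{proof}
Suppose that $(x,y)\in A_N\cap L_N$. Then
\[
N(y-\sigma x)=k+\frac{\theta+\alpha}N,\qquad \frac Nx=m+\frac\beta N,
\]
where $k,m\in\Z$, $|\alpha|,|\beta|\leq c$ and $|k|\leq2N$. Multiplying the first equation by $N/x$ gives
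\[
\frac{N^2y}x=(km+N^2\sigma+\theta)+\frac{k\beta}N+\frac\alpha x+\theta\Bigl(\frac1x-1\Bigr).
\]
The first term lies in $\Z+\frac12$, and the others have total size at most $2c+c+c=\frac14$. This contradicts $\|N^2y/x\|\leq c$.

Now let $(x_0,y_0)$ be the centre of $R$. For $A_N$, let $m\in[N/2,N]$ be an integer nearest to $N/x_0$, and take the centres
\[
\Bigl(\frac Nm,\ \frac{\lfloor Nmy_0\rfloor+j}{Nm}\Bigr),\qquad 1\leq j\leq N.
\]
For $L_N$, choose $b\in N^{-1}\Z+\theta N^{-2}$ within $1/N$ of $y_0-\sigma x_0$, and take the points of the line $y=\sigma x+b$ with $x=x_0+jN^{-2}$, $1\leq j\leq N$.

In both cases the centres are within $2/N$ of $(x_0,y_0)$ in each coordinate, so the squares lie in $R$. At the centres, the expressions inside $\|\cdot\|$ in the definition of the relevant set are integers. Moving each coordinate by at most $cN^{-2}/2$ changes $N/x$ and $N(y-\sigma x)$ by at most $c/N$, and changes $N^2y/x$ by at most $c$. So the squares lie in $A_N$ or $L_N$, respectively.
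\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\sigma=v_2/v_1$, $w_n=8/N_n$, $\ell_n=cN_n^{-2}$ and $\ell_0=c$. The numbers $\ell_0>w_1>\ell_1>w_2>\cdots$ are powers of two. We construct a Cantor set, starting with $S$ as the only square of generation $0$. At step $n\geq1$, divide every square of generation $n-1$ into \emph{cells} of side $w_n$. In each cell $R$, use Lemma~\ref{lem:block} to select $N_n$ squares of side $\ell_n$. Select them in $L_{N_n}$ if $R\subset\{x\leq t_n\}$, and in $A_{N_n}$ otherwise. These are the squares of generation $n$. Let $V$ be the set of points that lie in a square of every generation. By construction, $V\subset F$.

Every point $p=(x,y)\in V$ is visible. Otherwise, some $p'=(x',y')\in F$ with $x'>x$ lies on the line of slope $\sigma$ through $p$. As $(t_n)$ is dense and $w_n\to0$, there is $n$ such that
\[
x+w_n\leq t_n<x'.
\]
The first inequality gives $p\in L_{N_n}$, and hence $p'\in L_{N_n}$. The second gives $p'\in A_{N_n}$, contrary to Lemma~\ref{lem:block}. Thus $V\subset\Vis_v(F)$.

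Let $\mu$ be the measure on $V$ obtained by giving $S$ mass $\ell_0^2$ and dividing mass equally at every step. Write the mass of a square of generation $n$ as $\rho_n\ell_n^2$, so that a cell of side $w_{n+1}$ is assigned mass $\rho_nw_{n+1}^2$. Then
\[
\rho_0=1,\qquad \rho_n=\frac{\rho_{n-1}w_n^2}{N_n\ell_n^2}=2^{14}N_n\rho_{n-1}.
\]
By induction, $\rho_{n-1}\leq\log_2N_n$ and $\rho_n\leq N_n^2$ for all $n\geq1$.

Let $B$ be a disc of radius $r\in[w_{n+1},w_n]$. If $r\geq\ell_n$, then $B$ meets $O(1)$ cells of side $w_n$. In each of them it meets $O(rN_n^2)$ squares of generation $n$, because their centres are collinear and $N_n^{-2}$-separated. Hence
\[
\mu(B)\lesssim rN_n^2\rho_n\ell_n^2\lesssim\rho_{n-1}\,r/N_n\lesssim\rho_{n-1}\,r^{3/2}.
\]
If $r\leq\ell_n$, then $B$ meets $O(r^2/w_{n+1}^2)$ cells of side $w_{n+1}$, and so
\[
\mu(B)\lesssim\rho_nr^2\lesssim\rho_{n-1}N_nr^2\lesssim\rho_{n-1}\,r^{3/2}.
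\]
The implicit constants here are absolute. Since $N_n\leq8/r$, we have shown that
\begin{equation}\label{eq:mass}
\mu(B(p,r))\lesssim r^{3/2}\log(1/r)\qquad(p\in\R^2,\ 0<r\leq w_1).
\end{equation}
The mass distribution principle gives $\dimH V\geq3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound by $\dimH K$ holds because $\Vis_e(K)\subset K$. For the other bound, rescale so that $\diam K\leq1$, and fix $s\in(d-\frac12,d)$.

We first check the standard density fact that $\HH^s_\infty$-almost every point of $K$ lies in $E_\delta$ for infinitely many dyadic $\delta\leq1$. Fix a dyadic $\delta_0\leq1$ and let $Z=K\setminus\bigcup_{\delta\leq\delta_0}E_\delta$. A dyadic cube $Q$ of side at most $\delta_0$ either misses $Z$ or is not heavy, so $\HH^s_\infty(Z\cap Q)\leq\frac12\ell(Q)^s$. Therefore, for every cover of $Z\cap Q$ by dyadic cubes $Q_i\subset Q$,
\[
\HH^s_\infty(Z\cap Q)\leq\sum_i\HH^s_\infty(Z\cap Q_i)\leq\frac12\sum_i\ell(Q_i)^s.
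\]
Such covers suffice to compute $\HH^s_\infty(Z\cap Q)$. This finite number is thus at most half of itself, and so it vanishes. Hence $\HH^s_\infty(Z)=0$, and taking the union over $\delta_0$ proves the fact.

By Proposition~\ref{prop:key}, it follows that for every $e$ and every dyadic $\delta_0\leq1$,
\[
\HH^s_\infty(\Vis_e(K))\leq\sum_{\delta\leq\delta_0}\HH^s_\infty\bigl(\Vis_e(K)\cap E_\delta\bigr)\leq\sum_{\delta\leq\delta_0}G_\delta(e).
\]
The function $\sum_{\delta\leq1}G_\delta$ is integrable, hence finite almost everywhere. At each $e$ where it is finite, letting $\delta_0\to0$ gives $\HH^s_\infty(\Vis_e(K))=0$. Letting $s$ decrease to $d-\frac12$ along a sequence proves the upper bound.

For sharpness, take $K=F\times[0,1]^{d-2}$, and let $e\in S^{d-1}$ satisfy $|e_2|<e_1$. Let $V$ and $\mu$ be as in the proof of Theorem~\ref{thm:example}, with $\sigma=e_2/e_1$. A ray in direction $e$ projects injectively onto a planar ray in direction $(e_1,e_2)$, so
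\[
V\times[0,1]^{d-2}\subset\Vis_e(K).
\]
By \eqref{eq:mass}, the product of $\mu$ with Lebesgue measure on $[0,1]^{d-2}$ gives mass $\lesssim r^{d-1/2}\log(1/r)$ to balls of small radius $r$. Thus $\dimH\Vis_e(K)\geq d-\frac12$ on a nonempty open set of directions. By the upper bound, equality holds for almost all of them.
\end{proof}

\begin{remark}
The set $F$ has dimension exactly $3/2$, a property left open for the example in \cite{Orponen2026}. Indeed, $A_N$ is covered by $O(N^3)$ squares of side $N^{-2}$, and every point of $F$ with $x>1$ lies in infinitely many of the sets $A_{N_n}$.
\end{remark}

\end{document}
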